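\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title[Recurrence and ergodicity of decay-surge models]{On recurrence and exponential ergodicity of decay-surge models with general jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study populations that decline along a deterministic flow and undergo random upward jumps. Without assuming that the jump kernel is separable, and without conditions at the boundaries, we give necessary and sufficient conditions for Harris recurrence and for exponential ergodicity. Recurrence amounts to the existence of a space transform of finite energy. The critical exponents of the excursion lengths lie between $1/(4\delta)$ and $1/\delta$, where $\delta$ is built from the Green function, and both constants are optimal. This extends Muckenhoupt's estimate to non-reversible skip-free processes. It also yields a criterion for the exponential ergodicity of single birth chains, in answer to a question of M.-F. Chen.

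\textbf{AMS Classification 2020:} 60J25, 60J76, 60J27, 92D25.
\end{abstract}
\maketitle

\section{Introduction}

A decay-surge process decreases deterministically between random times at which it jumps upwards. Such processes describe an aging population sustained by immigration, the content of a dam, or the workload of a queue. With decay rate $\alpha$, jump rate $\beta$ and jump kernel $K$, the generator is
$$\mathcal{G}u(x)=-\alpha(x)u'(x)+\beta(x)\int_{(x,\infty)}[u(y)-u(x)]K(x,dy).$$

Goncalves, Huillet and L\"ocherbach (2023) study \emph{separable} kernels, for which $K(x,(y,\infty))=k(y)/k(x)$ when $y\ge x$. Put
\begin{equation}\label{eq:s}
\gamma=\frac{\beta}{\alpha},\qquad \Gamma(x)=\int_1^x\gamma(y)dy,\qquad s(x)=\int_1^x\frac{\gamma(y)e^{-\Gamma(y)}}{k(y)}dy .
\end{equation}
Their main theorem states that the process is Harris recurrent, with speed density $ke^{\Gamma}/\alpha$, if $\beta(0)>0$, $k(0)<\infty$ and $\Gamma(\infty)=s(\infty)=\infty$. It does not address the speed of convergence to equilibrium.

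Outside the separable class, the recurrence of storage processes with additive input was classified by Harrison and Resnick (1978) and by Brockwell, Resnick and Tweedie (1982). For these processes, Bre\v{s}ar, Mijatovi\'c and Sandri\'c (2025) obtain convergence rates under conditions on the input and the release rate. Cloez and Henry (2018) allow state-dependent kernels and characterize almost sure absorption at $0$ by means of a scale function. Recurrence criteria for the discrete analogues, single birth and single death chains, can be found in Wang, Zhang and Zhao (2026).

Exponential ergodicity is well understood for diffusions and birth-death chains, which are reversible. There the Hardy inequality of Muckenhoupt (1972) gives a criterion, together with estimates that are sharp up to a factor $4$; see Miclo (1999), Chen (2001) and Loukianov, Loukianova and Song (2011). Open problem 2 of Chen (2001) asks for a criterion for single birth chains. Mao and Zhang (2004) gave a sufficient condition, and Chen and Zhang (2014) expressed the exponential moments of return times through a recursion depending on the exponent. We know of no earlier necessary and sufficient condition of Muckenhoupt's type, either for these chains or for decay-surge processes, even separable ones.

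We assume only local integrability and irreducibility, and we show the following.
\begin{enumerate}
\item[1.] The process is {\bf Harris recurrent} if and only if it has a speed measure $\pi$ and there is a non-decreasing function $F$, unbounded above and below, with
$$\int\pi(dx)\beta(x)\int K(x,dy)[F(y)-F(x)]^2<\infty$$
(Theorem \ref{th:harris}). In the separable case this gives a test which contains the theorem quoted above and needs none of its side conditions (Corollary \ref{cor:rec}).
\item[2.] The {\bf critical exponents} $\lambda_\pm$ of the lengths of the excursions above and below a fixed level satisfy
$$\frac1{4\delta_\pm}\le\lambda_\pm\le\frac1{\delta_\pm},$$
where $\delta_\pm$ involve mean occupation times only (Theorem \ref{th:four}). Neither constant can be improved (Example \ref{ex:sharp}).
\item[3.] A positive recurrent process is {\bf exponentially ergodic} if and only if its return time is spread out and $\delta_\pm<\infty$ (Theorem \ref{th:exp}). Under the hypotheses of Goncalves et al (2023), this says that for some $\theta>0$,
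$$\sup_{1<x\le y}\,(1+s(x))\,\pi([y,\infty))\exp\Big(\theta\int_x^y\frac{dz}{\alpha(z)}\Big)<\infty$$
(Corollary \ref{cor:exp}). The test for diffusions, which corresponds to $\theta=0$, fails here (Example \ref{ex:fail}).
\item[4.] The same criterion and the same bounds hold for all positive recurrent {\bf single birth and single death chains} (Theorem \ref{th:chain}). For birth-death chains, $\delta$ is exactly Muckenhoupt's constant.
\end{enumerate}

{\bf Organization of the paper.} Section 2 describes the model. Section 3 gathers the formulas for exit probabilities and occupation times. Harris recurrence is treated in Section 4 and exponential ergodicity in Section 5. Section 6 specializes the results to separable kernels, and Section 7 deals with chains.

\section{The model and some first results}

The state space is $I=(\ell,\infty)$, with $\ell=0$ or $\ell=-\infty$. The second choice will serve to describe reflection at $0$. The model has three ingredients.
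\begin{enumerate}
\item[1.] A measurable decay rate $\alpha:I\to(0,\infty)$ with $1/\alpha$ locally integrable. With $T(x)=\int_1^xdy/\alpha(y)$, the flow is given by $T(x_t(x))=T(x)-t$.
\item[2.] A measurable jump rate $\beta:I\to(0,\infty)$ with $\gamma=\beta/\alpha$ locally integrable. We define $\Gamma$ by \eqref{eq:s}.
\item[3.] A transition kernel $K$ with $K(x,(x,\infty))=1$. We write $K(x,y)=K(x,(y,\infty))$.
\end{enumerate}
The process $X$ follows the flow and jumps at rate $\beta$ according to $K$. It is killed at the time $\zeta\le\infty$ at which it reaches $\ell$ or its jumps accumulate. It is strong Markov, and $\bP_x$ is its law when $X_0=x$. For $c\le x$, it descends from $x$ to $c$ without jumping with probability $e^{\Gamma(c)-\Gamma(x)}$. We put
$$\tau_c=\inf\{t\in[0,\zeta):X_t\le c\},\qquad\sigma_b=\inf\{t\in[0,\zeta):X_t>b\},$$
with $\inf\emptyset=\infty$. Throughout, we suppose that every level can be jumped over.

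\begin{ass}\label{as}
For all $y\in I$, $\int_\ell^y\gamma(z)K(z,y)dz>0$.
\end{ass}

This is automatic if $K(x,y)$ is continuous, as in Goncalves et al (2023), because $K(y,y)=1$.

\begin{remark}\label{rem:refl}
Consider a model on $[0,\infty)$ in which $0$ is accessible and reflecting. This means that $T(0)$ and $\Gamma(0)$ are finite, $0<\beta(0)<\infty$, and $K(0,\cdot)$ is a probability on $(0,\infty)$. Extend it to $\mathbb R$ by setting $\alpha(x)=1$, $\beta(x)=\beta(0)$ and $K(x,\cdot)=K(0,\cdot)$ for $x\le0$. The reflected process is the positive part of the extended one, and a separable kernel remains separable. The two processes have the same regeneration times at level $1$, on which our proofs rest. So the results apply to the reflected process, with the speed measure of $(-\infty,0]$ moved to the point $0$.
\end{remark}

\subsection{Level crossings}
A \emph{downcrossing} of $y$ is a time $t\in(0,\zeta)$ with $X_{t-}=y$. For fixed $y$, almost surely no jump occurs at such a time. Let $N_t(y)$ be the number of downcrossings in $(0,t]$. A change of variables between the jumps gives, for $f\ge0$,
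\begin{equation}\label{eq:occ}
\int_0^tf(u,X_u)du=\int_I\frac{dy}{\alpha(y)}\int_{(0,t]}f(u,y)\,dN_u(y).
\end{equation}
Let $S$ be a stopping time and $n(y)=\bE_xN_S(y)$. By compensation and \eqref{eq:occ}, the mean number of jumps from $(\ell,y]$ to $(y,\infty)$ up to time $S$ is $\int_\ell^y\gamma(z)K(z,y)n(z)dz$. These jumps alternate with the downcrossings of $y$. Hence, if $S<\zeta$ almost surely,
\begin{equation}\label{eq:cross}
n(y)=\one_{\{x>y\}}-\bP_x(X_S>y)+\int_\ell^y\gamma(z)K(z,y)n(z)dz .
\end{equation}

Assumption \ref{as} implies that
\begin{equation}\label{eq:irr}
\bP_x(\sigma_b<\infty)>0\quad\text{for all }x,b\in I.
\end{equation}
Indeed, suppose that the supremum $y$ of the levels $b$ with this property is finite. Each $z<y$ is downcrossed with positive probability, so the mean number of jumps over $y$ is positive. This contradicts the definition of $y$.

\subsection{Speed measures}
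A \emph{flux} is a positive, locally bounded, measurable function $j$ on $I$ such that $j(1)=1$ and
\begin{equation}\label{eq:flux}
j(y)=\int_\ell^y\gamma(z)K(z,y)j(z)dz,\qquad y\in I.
\end{equation}
Its \emph{speed measure}, \emph{jump measure} and \emph{energy} are
$$\pi(dz)=\frac{j(z)}{\alpha(z)}dz,\quad\ \mu(dz,dy)=\pi(dz)\beta(z)K(z,dy),\quad\ \cE(F)=\int[F(y)-F(z)]^2\mu(dz,dy).$$
By \eqref{eq:flux} and Fubini's theorem, any measure $\nu$ on $I$ that is finite on compact sets satisfies
\begin{equation}\label{eq:fub}
\int j\,d\nu=\int\nu([z,y))\,\mu(dz,dy).
\end{equation}

\section{Scale function and hitting times}

The formulas of this section are of a classical kind; compare Harrison and Resnick (1978) and Cloez and Henry (2018). We prove them under our assumptions. Put $W(x,y)=0$ for $y<x$, and for $y\ge x$,
$$W(x,y)=1+\sum_{n\ge1}\int_{x<z_1<\dots<z_n<y}\ \prod_{i=1}^n\gamma(z_i)K(z_i,z_{i+1})\,dz_1\cdots dz_n,\qquad z_{n+1}:=y.$$
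This series is at most $e^{\Gamma(y)-\Gamma(x)}$ and is non-increasing in $x$. For $c\le x$, the function $W(x,\cdot)$ solves
$$w(y)=\one_{\{y\ge x\}}+\int_c^y\gamma(z)K(z,y)w(z)dz,\qquad y\ge c .$$
By Gronwall's lemma, such a Volterra equation has at most one locally bounded solution.

\begin{proposition}\label{pr:exit}
Let $c<b$ and $x,y\in[c,b]\subset I$. Then $S=\tau_c\wedge\sigma_b$ is $\bP_x$-almost surely finite, and
$$\bP_x(\tau_c<\sigma_b)=\frac{W(x,b)}{W(c,b)},\qquad\bE_xN_S(y)=\frac{W(x,b)}{W(c,b)}W(c,y)-W(x,y).$$
\end{proposition}

\begin{proof}
From any point of $[c,b]$, the process reaches $c$ without jumping with probability at least $e^{\Gamma(c)-\Gamma(b)}$. So the number of jumps up to $S$ has finite mean, $S<\zeta$, and $n=\bE_xN_S(\cdot)$ is bounded. With $p=\bP_x(\tau_c<\sigma_b)$, equation \eqref{eq:cross} reads
$$n(y)=p-\one_{\{y\ge x\}}+\int_c^y\gamma(z)K(z,y)n(z)dz,\qquad c\le y\le b.$$
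Thus $n(y)=pW(c,y)-W(x,y)$, and $n(b)=0$ determines $p$.
\end{proof}

We call $X$ \emph{Harris recurrent} if $\zeta=\infty$ almost surely and there is a non-zero $\sigma$-finite measure such that, from every starting point, $X$ almost surely spends an infinite time in each set of positive measure. The $\sigma$-finite invariant measure is then unique up to a constant factor (Az\'ema, Kaplan-Duflo and Revuz (1967)). If it is finite, $X$ is \emph{positive recurrent}. Let $R_u$ be the first downcrossing of $u$, and $R=R_1$. A \emph{cycle from $u$} is the path on $(0,R_u]$ under $\bP_u$.

\begin{proposition}\label{pr:cycle}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is Harris recurrent.
\item[(ii)] All the times $\tau_c$, $\sigma_b$ are almost surely finite, from every starting point.
\item[(iii)] The times $\tau_1$, $\sigma_1$ are almost surely finite, from every starting point.
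\end{enumerate}
In this case there is exactly one flux, namely
$$j(y)=\bE_1N_R(y)=\lim_{c\downarrow\ell}\frac{W(c,y)}{W(c,1)}.$$
Its speed measure is invariant and satisfies $\pi(f)=\bE_1\int_0^Rf(X_t)dt$. Moreover, $\bP_1(\sigma_b<R)=j(b)/W(1,b)$ for $b>1$, and
\begin{align}
\bE_xN_{\tau_c}(y)&=W(c,y)-W(x,y),&&x,y\ge c,\label{eq:g+}\\
\bE_xN_{\sigma_1}(y)&=W(x,1)j(y)-W(x,y),&&x,y\le1.\label{eq:g-}
\end{align}
\end{proposition}

\begin{proof}
Under (i), some compact interval $C$ is visited at arbitrarily large times. The functions $\bP_x(\tau_c<\infty)$ and $\bP_x(\sigma_b<\infty)$ are bounded away from $0$ on $C$. For the second one, descend to $\min C$ and use \eqref{eq:irr}. L\'evy's zero-one law gives (ii), which contains (iii).

Under (iii), $R$ is finite from every starting point and is followed by i.i.d.\ cycles of positive length. So $\zeta=\infty$, and (i) holds with the measure $A\mapsto\bE_1\int_0^Re^{-t}\one_A(X_t)dt$.

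Assume these conditions and put $j_u(y)=\bE_uN_{R_u}(y)$. For $y\ne u$, let $p(u,y)$ be the probability that a cycle from $u$ downcrosses $y$. It is positive by (ii). Given that this happens, the number of downcrossings is geometric with mean $1/p(y,u)$. Therefore
$$j_u(y)=\frac{p(u,y)}{p(y,u)},\qquad j_u(y)j_y(u)=1 .$$
For $y<u$, Proposition \ref{pr:exit} with $x=b=u$ gives $j_u(y)=\lim_{c\downarrow\ell}W(c,y)/W(c,u)$. Taking reciprocals, the same holds for $y>u$. In particular $j_1(y)=j_1(u)j_u(y)\le j_1(u)e^{\Gamma(y)-\Gamma(u)}$ for $y>u$, so $j_1$ is locally bounded. By \eqref{eq:cross} with $x=1$ and $S=R$, it is a flux.

The formula for $\pi(f)$ follows from \eqref{eq:occ}. For bounded $f\ge0$ we have $\bE_1\int_R^{R+t}f(X_u)du=\bE_1\int_0^tf(X_u)du$. Hence $\pi(P_tf)=\bE_1\int_t^{R+t}f(X_u)du=\pi(f)$, where $P_t$ is the transition semigroup. Next, $\bP_1(\sigma_b<R)=p(1,b)=j_1(b)p(b,1)$ and $p(b,1)=1/W(1,b)$. Formulas \eqref{eq:g+} and \eqref{eq:g-} are monotone limits of Proposition \ref{pr:exit}.

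Finally, let $j$ be any flux, and let $\nu_c$ be the restriction of $\mu((\ell,c]\times\cdot)$ to $(c,\infty)$. It has mass $j(c)$. For $y\ge c$ we have $j(y)=\nu_c((y,\infty))+\int_c^y\gamma(z)K(z,y)j(z)dz$. Solving this equation and using \eqref{eq:g+}, we get $j(y)=\int\nu_c(dx)\bE_xN_{\tau_c}(y)$. The strong Markov property at the downcrossings of $u>c$ now gives $j(y)\ge j(u)\bE_uN_{R_u\wedge\tau_c}(y)$. Letting $c\downarrow\ell$ yields $j(y)\ge j(u)j_u(y)$. Exchanging $u$ and $y$ shows that equality holds, so $j=j_1$.
\end{proof}

\section{Energy and Harris recurrence}

Given a flux $j$ and $c<b$, define
$$\cp(c,b)=\frac{j(b)}{W(c,b)},\qquad h_{c,b}(x)=\bP_x(\sigma_b<\tau_c).$$
Formula \eqref{eq:fub} splits the stationary motion into loops, each made of a jump and of the descent back to its starting point. Gaudilli\`ere and Landim (2014) use a Dirichlet principle and such cycle decompositions to prove recurrence of non-reversible chains, under moment conditions on the cycles. Here no such condition is needed, because $h_{c,b}$ is monotone.

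\begin{proposition}\label{pr:energy}
We have $\cE(h_{c,b})\le2\cp(c,b)$. Conversely, every non-decreasing $F:I\to\mathbb R$ satisfies
$$[F(b)-F(c)]^2\cp(c,b)\le2\,\cE(F).$$
\end{proposition}

\begin{proof}
By Proposition \ref{pr:exit}, $h=h_{c,b}$ is non-decreasing. It equals $0$ on $(\ell,c]$ and $1$ on $(b,\infty)$, and $1-h(b)=1/W(c,b)$. Conditioning on the first jump gives
$$h(x)=\int_c^x\gamma(z)e^{\Gamma(z)-\Gamma(x)}Kh(z)dz,\qquad c\le x\le b,$$
where $Kh(z)=\int K(z,dy)h(y)$. So $h$ is left-continuous, and the measure $dh$ consists of the density $\gamma(Kh-h)$ on $(c,b)$ and of an atom $1/W(c,b)$ at $b$. For bounded $f$ vanishing on $(\ell,c]$, it follows that
$$\int fj\,dh=f(b)\cp(c,b)+\int f(z)[h(y)-h(z)]\,\mu(dz,dy).$$
All the integrals converge since $j$ is locally bounded. Applying \eqref{eq:fub} to the left side, we obtain
\begin{equation}\label{eq:key}
f(b)\cp(c,b)=\int\mu(dz,dy)\int_{[z,y)}[f(u)-f(z)]\,dh(u).
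\end{equation}

First take $f(u)=[h(u)+h(u+)]/2$. For $z\ne b$, hence $\mu$-almost everywhere, the inner integral equals $[h(y)-h(z)]^2/2$. So $\cE(h)=2f(b)\cp(c,b)\le2\cp(c,b)$.

Next take $f=(F\wedge F(b)-F(c))^+$. The inner integral is at most $[F(y)-F(z)][h(y)-h(z)]$. By the Cauchy-Schwarz inequality,
$$[F(b)-F(c)]\cp(c,b)\le\sqrt{\cE(F)\cE(h)}\le\sqrt{2\,\cE(F)\cp(c,b)},$$
which is the second claim.
\end{proof}

By a \emph{space transform} we mean a non-decreasing function $F:I\to\mathbb R$ with $F(\ell+)=-\infty$ and $F(\infty)=\infty$.

\begin{theorem}\label{th:harris}
The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is Harris recurrent.
\item[(b)] There is a flux for which some space transform has finite energy.
\item[(c)] $W(c,1)\to\infty$ as $c\downarrow\ell$, and there is a flux $j$ with $W(1,b)/j(b)\to\infty$ as $b\to\infty$.
\end{enumerate}
The flux is then unique and $\pi$ is the invariant measure.
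\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Take the flux of Proposition \ref{pr:cycle}. As $b\to\infty$, we have $\cp(1,b)=\bP_1(\sigma_b<R)\to0$ and $h_{1,b}\to0$ pointwise. As $c\downarrow\ell$, we have $\cp(c,1)=\bP_1(\tau_c<\sigma_1)\to0$ and $h_{c,1}\to1$ pointwise. Fix $x_n\downarrow\ell$, and choose $b_n\uparrow\infty$ and $c_n\downarrow\ell$ such that each of
$$\cp(1,b_n),\quad\cp(c_n,1),\quad h_{1,b_n}(n),\quad1-h_{c_n,1}(x_n)$$
is at most $4^{-n}$. Then $F=\sum_n(h_{1,b_n}+h_{c_n,1}-1)$ is finite and non-decreasing. It is at least $n$ on $(b_n,\infty)$ and at most $-n$ on $(\ell,c_n]$. Its energy is finite by Proposition \ref{pr:energy} and Minkowski's inequality.

(b)$\Rightarrow$(c). By Proposition \ref{pr:energy}, $\cp(c,1)\to0$ and $\cp(1,b)\to0$.

(c)$\Rightarrow$(a). For $x\le1$ we have $\bP_x(\sigma_1=\infty)\le W(x,1)/W(c,1)\to0$. As $b\to\infty$, $h_{1,b}$ decreases to $h(x)=\bP_x(\tau_1=\infty)$. This function vanishes on $(\ell,1]$. It is continuous, since $0\le h(x)-h(u)\le1-e^{\Gamma(u)-\Gamma(x)}$ for $u<x$. Fatou's lemma and Proposition \ref{pr:energy} give $\cE(h)=0$, and then \eqref{eq:fub} gives $\int j\,dh=0$. So $h\equiv0$, and Proposition \ref{pr:cycle} applies.
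\end{proof}

Condition (c) is a two-sided, continuous counterpart of the criteria for chains in Wang et al (2026). Condition (b) can be checked by guessing a function.

\begin{example}
Let $\ell=0$, and suppose that a surge multiplies the population by at most $v<\infty$. Such a kernel is never separable. By the Cauchy-Schwarz inequality and \eqref{eq:fub}, $\cE(F)\le\log v\int xF'(x)^2j(x)dx$ for locally absolutely continuous $F$. If $G(x)=\int_1^xdu/(uj(u))$ is a space transform for some flux $j$, then $F=\operatorname{arsinh}G$ has finite energy, so $X$ is Harris recurrent.
\end{example}

\section{Exponential moments and exponential ergodicity}

\subsection{A Muckenhoupt estimate without symmetry}
Let $E$ be an interval of $\mathbb R$ or of $\mathbb Z$, let $\preceq$ be its usual order or the reverse one, and put $J_y=\{z\in E:y\preceq z\}$. Let $\pi$ be a finite measure on $E$ charging every $J_y$. Let $H$ be a non-negative kernel on $E$ with $m(x)=H(x,E)<\infty$. We call $D>0$ \emph{admissible} if
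\begin{equation}\label{eq:adm}
H(x,J_y)\le D\,e^{-[m(y)-m(x)]/D}\ \text{ for all }x\preceq y,\qquad\sup_{y\in E}\pi(J_y)e^{m(y)/D}<\infty .
\end{equation}
Let $\delta\in[0,\infty]$ be the infimum of the admissible numbers.

\begin{proposition}\label{pr:hardy}
Suppose that there are random variables $A_x\ge0$, $x\in E$, such that
\begin{enumerate}
\item[(H1)] $\bE A_x^n=n!\,H^n1(x)$ for all $n\ge1$;
\item[(H2)] if $x\preceq y$, then $A_y$ has the law of $A_x$ plus an independent non-negative variable;
\item[(H3)] if $x\preceq y$, then $H(x,\cdot)$ and $H(y,\cdot)$ agree on $E\setminus J_x$.
\end{enumerate}
Then $\lambda^*=\sup\{\lambda\ge0:\int\bE e^{\lambda A_x}\pi(dx)<\infty\}$ satisfies $1/(4\delta)\le\lambda^*\le1/\delta$.
\end{proposition}

\begin{proof}
Put $\psi(x)=\bE e^{\lambda A_x}=\sum_{n\ge0}\lambda^nH^n1(x)$, so that $\psi=1+\lambda H\psi$. By (H2), $\psi$ and $m(x)=\bE A_x$ are non-decreasing for $\preceq$.

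{\bf Upper bound.} Let $0<\lambda<\lambda^*$. Then $\psi$ is finite everywhere, since it is monotone and $\pi$-integrable. For $x\preceq y$, (H2) and Jensen's inequality give $\psi(y)\ge\psi(x)e^{\lambda[m(y)-m(x)]}$. Therefore
$$\psi(x)\ge\lambda H(x,J_y)\psi(y)\ge\lambda H(x,J_y)\,e^{\lambda[m(y)-m(x)]}\,\psi(x).$$
Also $\pi(J_y)e^{\lambda m(y)}\le\pi(J_y)\psi(y)\le\pi(\psi)$. So $1/\lambda$ is admissible.

{\bf Lower bound.} Let $D$ be admissible and fix $x$. For $r\in\mathbb R$ let $B_r=\{z:m(z)>m(x)+r\}$. We claim that
\begin{equation}\label{eq:tails}
H(x,B_r)\le De^{-r/D}\quad(r\ge0),\qquad H(x,B_r)\le D+|r|\quad(r<0).
\end{equation}
If $B_r$ is not empty, it is an increasing union of a sequence of sets $J_u$ with $u\in B_r$. For $r\ge0$ these points satisfy $x\preceq u$, and \eqref{eq:adm} applies directly. For $r<0$ we have $x\in B_r$, so we may take $u\preceq x$. Then (H3) and \eqref{eq:adm} give
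$$H(x,J_u)=m(x)-H(u,E\setminus J_u)=m(x)-m(u)+H(u,J_u)\le|r|+D .$$
This proves \eqref{eq:tails}.

Now let $\theta=1/(2D)$ and $V=e^{\theta m}$. By Fubini's theorem and \eqref{eq:tails},
$$\frac{HV(x)}{V(x)}=\int_{\mathbb R}\theta e^{\theta r}H(x,B_r)\,dr\le D+\frac1\theta+\frac{\theta D}{1/D-\theta}=4D .$$
Since $V\ge1$, for $0\le\lambda<1/(4D)$ we get
$$\psi\le\sum_{n\ge0}\lambda^nH^nV\le\frac{V}{1-4D\lambda}.$$
The second part of \eqref{eq:adm} gives $\pi(m>r)=O(e^{-r/D})$, so $\pi(V)<\infty$. Hence $\lambda^*\ge1/(4D)$.
\end{proof}

The function $V$ plays the part that the square root of the scale function has for diffusions in Chen (2001).

\subsection{Exponential moments of the excursion lengths}
For the rest of this section $X$ is positive recurrent, with flux $j$ and speed measure $\pi$. On each of $I_+=(1,\infty)$ and $I_-=(\ell,1)$, write $x\preceq y$ if $|x-1|\le|y-1|$. Thus $J_y=[y,\infty)$ for $y>1$ and $J_y=(\ell,y]$ for $y<1$. Define
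\begin{equation}\label{eq:H}
H(x,dz)=\begin{cases}[W(1,z)-W(x,z)]\,dz/\alpha(z),&x,z\in I_+,\\[2pt]
[W(z,1)-W(z,x)/j(x)]\,\pi(dz),&x,z\in I_-.\end{cases}
\end{equation}
The proof below shows that $H$ is non-negative and that $m$ is finite. Let $\delta_\pm$ be the constant defined by \eqref{eq:adm} on $E=I_\pm$.

A cycle from $1$ spends the time $R_-=\sigma_1$ below $1$ and then the time $R_+=R-\sigma_1$ above $1$. Put $\lambda_\pm=\sup\{\lambda\ge0:\bE_1e^{\lambda R_\pm}<\infty\}$.

\begin{theorem}\label{th:four}
For every positive recurrent decay-surge process,
$$\frac1{4\delta_+}\le\lambda_+\le\frac1{\delta_+},\qquad\frac1{4\delta_-}\le\lambda_-\le\frac1{\delta_-}.$$
\end{theorem}

\begin{proof}
On each side we check that $m<\infty$, and we construct variables $A_x$ satisfying (H1)--(H3) and
\begin{equation}\label{eq:int}
\int_{I_\pm}\bE e^{\lambda A_x}\,\pi(dx)=\bE_1\int_0^{R_\pm}e^{\lambda u}du .
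\end{equation}
Proposition \ref{pr:hardy} then gives the result. Property (H3) is read off \eqref{eq:H}, because $W(x,y)=0$ for $y<x$.

{\bf Case 1: $I_+$.} Let $A_x$ be $\tau_1$ under $\bP_x$. By \eqref{eq:occ} and \eqref{eq:g+}, $Hf(x)=\bE_x\int_0^{\tau_1}f(X_u)du$. We have $m(x)<\infty$ because $p(1,x)m(x)\le\bE_1R$. The identity
$$\frac{\tau_1^{n+1}}{(n+1)!}=\int_0^{\tau_1}\frac{(\tau_1-u)^n}{n!}du$$
and the Markov property give (H1) by induction; this is Kac's moment formula. Starting from $y>x$, the process passes through $x$ before it reaches $1$, which gives (H2). The left side of \eqref{eq:int} equals $\bE_1\int_{\sigma_1}^Re^{\lambda(R-u)}du$, as required.

{\bf Case 2: $I_-$.} Here we use the time elapsed in the cycle instead of the time remaining. Let $U_x$ be the mean measure, under $\bP_1$, of the downcrossing times of $x$ before $\sigma_1$. Its mass is $j(x)$, and we give $A_x$ the law $U_x/j(x)$. By \eqref{eq:occ},
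\begin{equation}\label{eq:age}
\bE_1\int_0^{\sigma_1}f(u,X_u)du=\int_{I_-}\bE f(A_z,z)\,\pi(dz),\qquad f\ge0,
\end{equation}
which contains \eqref{eq:int}.

Write $g(z,x)=\bE_zN_{\sigma_1}(x)$. By \eqref{eq:g-}, $H(x,dz)=g(z,x)\pi(dz)/j(x)$. The strong Markov property gives $g(z,x)\le1+g(x,x)$, so $m(x)<\infty$. Using Fubini's theorem, the Markov property and \eqref{eq:age}, we find
\begin{align*}
j(x)\frac{\bE A_x^{n+1}}{(n+1)!}&=\bE_1\int_0^{\sigma_1}\frac{u^n}{n!}\,[N_{\sigma_1}(x)-N_u(x)]\,du\\
&=\bE_1\int_0^{\sigma_1}\frac{u^n}{n!}\,g(X_u,x)\,du=j(x)\int H(x,dz)\frac{\bE A_z^n}{n!}.
\end{align*}
This proves (H1).

Finally let $y<x<1$. Each downcrossing of $y$ before $\sigma_1$ belongs to exactly one sojourn in $(\ell,x]$. This sojourn starts with a downcrossing of $x$ and ends no later than $\sigma_1$. By the strong Markov property, $U_y=U_x*M$, where $M$ is the mean measure under $\bP_x$ of the downcrossing times of $y$ before $\sigma_x$. Normalizing the three measures gives (H2).
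\end{proof}

\subsection{Exponential ergodicity}
Let $\bar\pi=\pi/\pi(I)$. We call $X$ \emph{exponentially ergodic} if there are $\rho>0$ and finite constants $C(x)$ such that $\|P_t(x,\cdot)-\bar\pi\|_{TV}\le C(x)e^{-\rho t}$ for all $x$ and $t$. We say that $R$ is \emph{spread out} if some convolution power of its law under $\bP_1$ is not singular with respect to Lebesgue measure.

Let $U$ be the renewal measure of this law, including its atom at $0$. We use the following result (Asmussen (2003), Theorem VII.2.10). If $R$ is spread out and has an exponential moment, then $U=U_1+U_2$, where for some $\varepsilon>0$ the measure $U_1$ has a bounded density $1/\bE_1R+O(e^{-\varepsilon t})$ and $U_2$ is finite with $U_2([t,\infty))=O(e^{-\varepsilon t})$.

\begin{theorem}\label{th:exp}
A positive recurrent decay-surge process is exponentially ergodic if and only if $R$ is spread out and $\delta_++\delta_-<\infty$.
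\end{theorem}

\begin{proof}
By Theorem \ref{th:four} and the Cauchy-Schwarz inequality, $\delta_++\delta_-<\infty$ if and only if $R$ has an exponential moment under $\bP_1$.

{\bf Sufficiency.} We have $P_t(1,A)=\int_{[0,t]}z_A(t-u)U(du)$ with $z_A(t)=\bP_1(X_t\in A,\,t<R)$. Here $z_A(t)\le\bP_1(R>t)$ and $\int_0^\infty z_A(t)dt=\pi(A)$. Inserting $U=U_1+U_2$ and splitting the integral at $t/2$ shows that $P_t(1,A)\to\bar\pi(A)$ exponentially fast, uniformly in $A$. For $x\ne1$ we have $p(1,x)\bE_xe^{\lambda R}\le\bE_1e^{\lambda R}$. Conditioning on $R$ therefore gives the convergence from $x$, at a rate independent of $x$.

{\bf Necessity.} If $R$ is not spread out, then $U$ is carried by a Lebesgue-null set $Z$. Fix $t$ and put $f(x)=\bP_x(t+R\in Z)$. Then $P_tf(1)=1$, while $\pi(f)=\bE_1\int_0^R\one_Z(t+R-u)du=0$. So there is no convergence in total variation at all.

Suppose now that $X$ is exponentially ergodic. Let $f(x)$ be the mean number, under $\bP_x$, of downcrossings of level $1$ within one unit of time. Then $f\le U([0,1])<\infty$ and $\kappa=\bar\pi(f)>0$. Hence $U((t,t+1])=P_tf(1)=\kappa+O(e^{-\rho t})$. For $\operatorname{Re}q>0$ we deduce
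$$\frac{e^q-1}{q\,(1-\bE_1e^{-qR})}=\int_{-1}^\infty e^{-qt}\,U((t,t+1])\,dt=\frac\kappa q+\phi(q),$$
with $\phi$ holomorphic in $\operatorname{Re}q>-\rho$. So $\bE_1e^{-qR}=1-(e^q-1)/(\kappa+q\phi(q))$ extends holomorphically to a neighborhood of $0$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence (Widder (1941), Theorem II.5b). Thus $R$ has an exponential moment.
\end{proof}

\begin{remark}\label{rem:spread}
With positive probability a cycle has a single jump, from a point $Z$ to a point $Y$, and then $R=T(Y)-T(Z)$. So $R$ is spread out if all the laws $K(z,\cdot)$ have densities. It is also spread out if $K$ is separable: conditionally on this event, $Y$ and $Z$ are then independent, and the jump time $-T(Z)$ has a density. On the other hand, if $\alpha(x)=x$ and each surge doubles the population, then $R$ is a multiple of $\log2$. Because of such periodicity, the bounds of Theorem \ref{th:four} concern the excursion lengths only, and we claim no corresponding estimate of the rate $\rho$.
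\end{remark}

\section{The separable case}

Let $K(x,y)=k(y)/k(x)$ for $y\ge x$, with $k$ positive, continuous and non-increasing on $I$, and normalized by $k(1)=1$. Since the jumps are finite, $k(\infty)=0$. Put $j=ke^\Gamma$ and define $s$ by \eqref{eq:s}. Substitution in the Volterra equation shows that
\begin{equation}\label{eq:Wsep}
W(x,y)=1+j(y)[s(y)-s(x)],\qquad x\le y.
\end{equation}

\begin{corollary}\label{cor:rec}
The process is Harris recurrent if and only if
$$s(\ell+)=-\infty\qquad\text{and}\qquad\big(s(\infty)=\infty\ \text{ or }\ \Gamma(\infty)<\infty\big).$$
Its invariant density is then $ke^\Gamma/\alpha$.
\end{corollary}

\begin{proof}
Since $W(c,1)=1-s(c)$, the first condition is necessary. Assume that it holds. As $k\ge1$ on $I_-$, it forces $\Gamma(\ell+)=-\infty$, so that $j$ solves \eqref{eq:flux}. By Theorem \ref{th:harris}, recurrence is then equivalent to $s(b)+1/j(b)\to\infty$. If $\Gamma(\infty)<\infty$, then $1/j(b)\to\infty$. If $\Gamma(\infty)=\infty$, then $\int_b^\infty\gamma e^{-\Gamma}/k\ge1/j(b)$, so $s(b)\le s(b)+1/j(b)\le s(\infty)$.
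\end{proof}

\begin{remark}
Suppose, as in Goncalves et al (2023), that $k(0)<\infty$ and that $\beta$ is continuous and positive on $[0,\infty)$. Take $\ell=0$ if $T(0)=-\infty$, and use Remark \ref{rem:refl} otherwise. In both cases $\Gamma(\ell+)=-\infty$ and $k$ is bounded, so $s(\ell+)=-\infty$. Their theorem follows. When $0$ is accessible, the invariant measure also has the atom $k(0)e^{\Gamma(0)}/\beta(0)$ at $0$.

Through the correspondence with splitting trees used by Cloez and Henry (2018), the condition at $\infty$ can be recognized as the extinction criterion of Kendall (1948) for time-inhomogeneous birth and death processes.
\end{remark}

Put $r(x)=s(x)$ for $x\ge1$, and $r(x)=1-s(x)-1/j(x)=\int_x^1e^{-\Gamma}d(1/k)$ for $x\le1$. On each side, $r$ is continuous and non-decreasing for $\preceq$, with $r(1)=0$.

\begin{corollary}\label{cor:exp}
A positive recurrent separable process is exponentially ergodic if and only if, for some $\theta>0$ and on each of $I_+$ and $I_-$,
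\begin{equation}\label{eq:test}
\sup_{x\preceq y}\,(1+r(x))\,\pi(J_y)\,e^{\theta|T(y)-T(x)|}<\infty .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{th:exp} and Remark \ref{rem:spread}, it suffices to show on each side that \eqref{eq:test} is equivalent to $\delta_\pm<\infty$. By \eqref{eq:H} and \eqref{eq:Wsep}, $H(x,dz)$ equals $r(x)\pi(dz)$ on $J_x$ and $r(z)\pi(dz)+dz/\alpha(z)$ outside $J_x$. So for $x\preceq y$,
$$H(x,J_y)=r(x)\pi(J_y),\qquad m(y)-m(x)=|T(y)-T(x)|+L,$$
where $L=\int_{x\preceq u\preceq y}\pi(J_u)\,|dr(u)|$. If $D$ is admissible, adding the two parts of \eqref{eq:adm} gives \eqref{eq:test} with $\theta=1/D$.

Conversely, let $C$ be the supremum in \eqref{eq:test}. Then $\pi(J_u)\le C/(1+r(u))$, so $L\le C\log\frac{1+r(y)}{1+r(x)}$. Hence $(1+r(x))\pi(J_y)$ is bounded both by $Ce^{-L/C}$ and by $Ce^{-\theta|T(y)-T(x)|}$. Taking the geometric mean, with $D=2\max(C,1/\theta)$,
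$$(1+r(x))\pi(J_y)\le De^{-[m(y)-m(x)]/D}.$$
This gives the first part of \eqref{eq:adm}, and fixing $x$ gives the second.
\end{proof}

If $k(0)<\infty$ and $\beta$ is bounded away from zero on $I_-$, the process leaves $I_-$ at a rate bounded from below. Then $\lambda_->0$, and only the condition on $I_+$ remains. This is the test stated in the introduction.

\begin{example}\label{ex:sharp}
{\bf Both constants in Theorem \ref{th:four} are optimal.} Take $\alpha=1$, a constant $\beta\in(0,1)$ and $k(x)=e^{1-x}$, with reflection at $0$. For $1<x\le y$,
$$\pi(J_y)=\frac{e^{-(1-\beta)(y-1)}}{1-\beta},\qquad m(y)=\frac{y-1}{1-\beta},\qquad H(x,J_y)\le\frac{\beta\,e^{-(1-\beta)(y-x)}}{(1-\beta)^2}.$$
The second part of \eqref{eq:adm} requires $D\ge(1-\beta)^{-2}$, and this value satisfies the first. So $\delta_+=(1-\beta)^{-2}$. The time $R_+$ is the busy period of an M/M/1 queue, whose critical exponent is well known to be $(1-\sqrt\beta)^2$. Hence $\lambda_+\delta_+=(1+\sqrt\beta)^{-2}$, which takes every value in $(1/4,1)$.
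\end{example}

\begin{example}\label{ex:fail}
{\bf The exponential factor in \eqref{eq:test} is needed.} Take $\alpha=1$, $\beta(x)=1/(x\vee1)$ and $k(x)=e^{1-\sqrt x}$, with reflection at $0$. As $x\to\infty$,
$$s(x)\sim2x^{-3/2}e^{\sqrt x-1},\qquad\pi(J_x)\sim2x^{3/2}e^{1-\sqrt x}.$$
The process satisfies the hypotheses of Goncalves et al (2023) and is positive recurrent. The product $s(x)\pi(J_x)$ is bounded on $I_+$, as in the test for diffusions. Yet \eqref{eq:test} fails for every $\theta>0$, so the process is not exponentially ergodic.
\end{example}

\section{Relation with single birth and single death chains}

Let $(q_{xy})$ be the rates of an irreducible, non-explosive, positive recurrent chain on $\{0,1,\dots\}$ with stationary law $\pi$. It is a \emph{single death} chain if $q_{xy}=0$ for $y<x-1$, and a \emph{single birth} chain if $q_{xy}=0$ for $y>x+1$. For a single death chain, define on $E=\{1,2,\dots\}$, with its usual order,
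\begin{gather*}
w(i,i)=1,\qquad w(i,y)=\sum_{z=i}^{y-1}\frac{w(i,z)}{q_{z,z-1}}\sum_{u\ge y}q_{zu}\quad(y>i),\\
H(x,\{y\})=\frac1{q_{y,y-1}}\sum_{i=1}^{x\wedge y}w(i,y).
\end{gather*}
These are the coefficients used by Zhang (2018). For a single birth chain, use the same formulas with the reversed rates $\hat q_{xy}=\pi_yq_{yx}/\pi_x$, which are of single death type. In both cases define $\delta$ by \eqref{eq:adm}.

\begin{theorem}\label{th:chain}
A positive recurrent single birth or single death chain is exponentially ergodic if and only if $\delta<\infty$. More precisely, let $R_+$ be the length of an excursion away from $0$. Then
$$\frac1{4\delta}\le\sup\{\lambda\ge0:\bE e^{\lambda R_+}<\infty\}\le\frac1\delta .$$
\end{theorem}

\begin{proof}
Consider first a single death chain. A passage from $i$ to $i-1$ contains exactly one step $i\to i-1$. For $y>i$, it contains as many steps $y\to y-1$ as jumps from $\{i,\dots,y-1\}$ to $\{y,y+1,\dots\}$. By induction on $y$, the mean number of steps $y\to y-1$ is $w(i,y)$. So $H$ is the Green kernel of the chain killed at $0$.

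Let $A_x$ be the hitting time of $0$ from $x$. Properties (H1)--(H3) hold as in Case 1 of the proof of Theorem \ref{th:four}, and $\sum_{x\ge1}\pi_x\bE e^{\lambda A_x}$ is a constant multiple of $\bE\int_0^{R_+}e^{\lambda u}du$. Proposition \ref{pr:hardy} gives the bounds.

An excursion of the reversed chain has the law of an excursion of the original chain read backwards. So $R_+$ has the same law for both, and the bounds hold for single birth chains too.

Finally, an irreducible non-explosive chain is exponentially ergodic if and only if the return time to one state has an exponential moment; see Section 1 of Chen (2001). The return time to $0$ is $R_+$ plus an independent exponential holding time.
\end{proof}

\begin{remark}
For a single birth chain, $\pi$ is itself given in terms of the rates. Put $F_y^{(y)}=1$ and $F_n^{(y)}=q_{n,n+1}^{-1}\sum_{i=y}^{n-1}F_i^{(y)}\sum_{u\le i}q_{nu}$ for $n>y$. Starting from $0$, the mean time spent at $y$ before reaching $n$ is $g_n(y)=q_{y,y+1}^{-1}\sum_{i=y}^{n-1}F_i^{(y)}$; see Section 3 of Wang et al (2026). Decomposing the path at its returns to $0$ gives $\pi_y/\pi_0=\lim_ng_n(y)/g_n(0)$.
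\end{remark}

\begin{remark}
For a birth-death chain put $s_x=\sum_{i=1}^x(\pi_iq_{i,i-1})^{-1}$, and let $B=\sup_xs_x\pi(J_x)$ be Muckenhoupt's constant. Here $H(x,J_y)=s_x\pi(J_y)$ for $x\le y$, so taking $x=y$ in \eqref{eq:adm} gives $\delta\ge B$. Conversely, if $B<\infty$,
$$m(y)-m(x)=\sum_{i=x+1}^y(s_i-s_{i-1})\pi(J_i)\le B\log\frac{s_y}{s_x}.$$
Hence $s_x\pi(J_y)\le Bs_x/s_y\le Be^{-[m(y)-m(x)]/B}$, and $B$ is admissible. Thus $\delta=B$: for reversible chains, Theorem \ref{th:chain} reduces to the estimate of Miclo (1999) and Chen (2001), with the same constants.
\end{remark}

\end{document}
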